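\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Online containers by conditional expectations]{Online containers
  for hypergraphs, by conditional expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The online container theorem of Saxton and Thomason covers the
  independent sets, and more generally the sparse sets, of a uniform
  hypergraph by a small number of containers. It assumes only a bound on
  averaged co-degrees, and it builds each container in one pass through the
  vertices, taken in any prescribed order.

  We give a short proof of this theorem in its full form. A telescoping sum
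  shows that containers need be scarcely larger, in proportion, than the
  largest sparse subset of a random set of vertices, and a variance
  calculation bounds the latter. No auxiliary hypergraphs are built and
  there is no induction on the uniformity~$r$. The proof also improves the
  bound on the degree measure of the containers from about $1-1/r!$ to
  about $1-1/r$, which is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an $r$-graph, that is, an $r$-uniform hypergraph, on the vertex
set $[n]=\{1,\ldots,n\}$. A set of vertices is independent when no edge lies
inside it. Such sets are usually far too numerous for a union bound. A
container theorem gets round this by finding, in each independent set~$I$, a
small subset~$T$ from which alone one can compute a set $C(T)$ that contains
$I$ and omits a good part of~$G$. Small sets are scarce, and therefore so
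are the containers~$C(T)$.

For graphs the idea goes back to Kleitman and Winston~\cite{KW} and to
Sapozhenko~\cite{Sap}. The general theorem is due to Balogh, Morris and
Samotij~\cite{BMS} and to Saxton and Thomason~\cite{ST1}. In~\cite{ST2},
Saxton and Thomason simplified their algorithm and showed that the
containers can always be given the online property, which they need for list
colouring. Short proofs of other container theorems have since been found by
Bernshteyn, Delcourt, Towsner and Tserunyan~\cite{BDTT}, by Nenadov and
Pham~\cite{NP} and by Campos and Samotij~\cite{CS}, and the dependence on $r$
has been much improved in~\cite{BS,CS} and by Campos and Cheng~\cite{CC}. The
theorems with short proofs are stated for independent sets, and they include
neither the online property nor the bound in degree measure which allows
\cite{ST2} to handle very irregular hypergraphs.

Our aim is to prove the main theorem of~\cite{ST2}, with all of its features
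and constants, by an argument simpler than any of these. Choose a set $X$ of
vertices at random, each with probability~$p$. If the co-degrees of $G$ are
small, then most degrees in $G[X]$ are near their means, and so an
independent subset of $X$ can take up little more than a fraction $1-1/r$ of
its measure. We show that any statement of this sort about $X$ can be turned
directly into containers. To do so we replace $X$ by $T$, one vertex at a
time, and keep track of a single conditional expectation. This step,
Lemma~\ref{lem:key}, makes no reference to edges. Nothing is assumed from
earlier papers. The relation to previous arguments is described
in~\S\ref{subsec:diffs}.

\subsection{Containers}\label{subsec:containers}

We follow the notation of~\cite{ST2}. Throughout, $r\ge2$ and $G$ has at
least one edge. We write $d(\sigma)$ for the number of edges containing the
set~$\sigma$, $d(v)$ for the degree of the vertex~$v$, and $d$ for the
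average degree, so that $nd=re(G)$. The {\em degree measure} is the
probability measure on $[n]$ given by $\mu(v)=d(v)/nd$. Let $d^{(j)}(v)$ be
the largest value of $d(\sigma)$ over the $j$-sets $\sigma$ containing~$v$,
and for $\tau>0$ put
$$
\delta_j(\tau)=\frac{1}{\tau^{j-1}nd}\sum_{v\in[n]}d^{(j)}(v)\,,
\qquad
\delta(G,\tau)=\sum_{j=2}^r 2^{\binom r2-1-\binom{j-1}2}\,\delta_j(\tau)\,.
$$
A function $C:\mathcal{P}[n]\to\mathcal{P}[n]$ is {\em online} if
$C(S)\cap[w]=C(S\cap[w])\cap[w]$ for every $S\subset[n]$ and every
$w\in[n]$. Lastly, $G[I]$ is {\em $b$-degenerate} if, for each non-empty
$J\subset I$, some vertex of $G[J]$ has degree at most~$b$. Deleting such
vertices one after another shows that then $e(G[J])\le b|J|$ for all
$J\subset I$.

Here is the theorem to be proved.

\begin{thm}[Saxton and Thomason {\cite[Theorem~1.1]{ST2}}]\label{thm:cover}
  Suppose that $G$ is an $r$-graph on $[n]$ and that
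  $\delta(G,\tau)\le\zeta$, where $\tau,\zeta>0$. Then there is an online
  function $C$ with the following property. If $I\subset[n]$ is independent,
  or more generally if $G[I]$ is
  $\lfloor\tau^{r-1}\zeta e(G)/n\rfloor$-degenerate or
  $e(G[I])\le 2r\tau^re(G)/\zeta$, then some $T\subset I$ satisfies
  \begin{itemize}
  \item[(a)] $I\subset C(T)$,
  \item[(b)] $\mu(T)\le 2r\tau/\zeta$,
  \item[(c)] $|T|\le 2r\tau n/\zeta^2$, and
  \item[(d)] $\mu(C(T))\le 1-1/r!+4\zeta+2r\tau/\zeta$.
  \end{itemize}
\end{thm}

The argument naturally gives something stronger. The co-degrees enter
through the quantity
$$
\kappa(G,p)=\sum_{j=2}^r\binom{r-1}{j-1}\delta_j(p)\,,
$$
and the two kinds of sparsity can be treated together.

\begin{defn}\label{defn:sparse}
  Given $p,\zeta>0$, call $I\subset[n]$ {\em sparse} if
  $$
  e(G[J])\le \zeta p^{r-1}d\,(|J|+pn)\qquad\mbox{for every $J\subset I$.}
  $$
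\end{defn}

Independent sets are sparse, and so are subsets of sparse sets.

\begin{thm}\label{thm:sharp}
  Suppose that $G$ is an $r$-graph on $[n]$ and that
  $\kappa(G,p)\le\zeta^2$, where $0<p\le1$ and $\zeta>0$. Then there is an
  online function $C$ such that every sparse set $I$ has a subset $T$ with
  \begin{itemize}
  \item[(a)] $I\subset C(T)$,
  \item[(b)] $\mu(T)\le 2p$,
  \item[(c)] $|T|\le 2pn$, and
  \item[(d)] $\mu(C(T))\le 1-1/r+4\zeta$.
  \end{itemize}
\end{thm}

Theorem~\ref{thm:cover} follows on putting $p=r\tau/\zeta$, as we check
in~\S\ref{subsec:proofs}. The constant $1-1/r$ cannot be lowered. Indeed, in
the complete $r$-partite $r$-graph with classes of size~$m$, any $r-1$
classes form an independent set of measure $1-1/r$, whereas
$\delta_j(p)=(pm)^{1-j}$, so $\kappa(G,p)\to0$ as $pm\to\infty$.

\section{The algorithm}\label{sec:alg}

From now on $X$ denotes a random subset of $[n]$ that includes each vertex
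independently with probability~$p$, where $0<p\le1$.

\subsection{The general form of the algorithm}\label{subsec:general}

In this subsection $\mu$ may be any measure on~$[n]$. Fix a function
$f:\mathcal{P}[n]\to\mathbb{R}$ which is increasing, meaning that
$f(S)\le f(S')$ whenever $S\subset S'$. Write $S_{<v}=S\cap[v-1]$ and
$X_{>v}=X\setminus[v]$, and define the {\em gain} of the vertex $v$ over the
set $S$ to be
$$
g_v(S)=\E f\bigl(S_{<v}\cup\{v\}\cup X_{>v}\bigr)
      -\E f\bigl(S_{<v}\cup X_{>v}\bigr)\,.
$$
The gain is non-negative, and it depends on $S$ only through~$S_{<v}$. As
in~\cite{ST2}, the algorithm has one mode for finding $T$ and another for
finding the container.

\begin{itemize}
\item {\em Prune mode}, with input $I$: begin with $T=\emptyset$ and, for
  $v=1,\ldots,n$ in turn, add $v$ to $T$ if $v\in I$ and $g_v(T)<\mu(v)$.
\item {\em Build mode}, with input $S$: output
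  $C(S)=S\cup\{v\in[n]:g_v(S)\ge\mu(v)\}$.
\end{itemize}

\begin{lem}\label{lem:key}
  The function $C$ is online. If $I\subset[n]$ is any set, and $T$ is the
  output of prune mode with input~$I$, then $T\subset I\subset C(T)$ and
  \begin{equation}\label{eqn:key}
    p\,\mu(C(T))+f(T)-\mu(T)\,\le\,\E f(X)\,.
  \end{equation}
\end{lem}

\begin{proof}
  Whether $v\in C(S)$ depends only on $S\cap[v]$, so $C$ is online. Vertices
  added to $T$ from step $v$ onwards do not alter the gain of~$v$, so the
  final set $T$ satisfies $T=\{v\in I:g_v(T)<\mu(v)\}$. Hence
  $T\subset I\subset C(T)$.

  For $0\le v\le n$ let $\phi_v=\E f\bigl((T\cap[v])\cup X_{>v}\bigr)$, the
  set $T$ being fixed. Thus $\phi_0=\E f(X)$ and $\phi_n=f(T)$. Let $v\ge1$
  and put $a=\E f(T_{<v}\cup X_{>v})$. Conditioning on whether $v\in X$ gives
  $\phi_{v-1}=a+pg_v(T)$. On the other hand, $\phi_v$ equals $a+g_v(T)$ if
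  $v\in T$, and equals $a$ if not. Therefore
  \begin{align*}
    \phi_{v-1}-\phi_v&=(p-1)g_v(T)\ge(p-1)\mu(v)
      &&\mbox{if $v\in T$,}\\
    \phi_{v-1}-\phi_v&=pg_v(T)\ge p\mu(v)
      &&\mbox{if $v\in C(T)\setminus T$,}\\
    \phi_{v-1}-\phi_v&=pg_v(T)\ge0
      &&\mbox{if $v\notin C(T)$.}
  \end{align*}
  Summing over $v$ gives $\E f(X)-f(T)\ge p\mu(C(T))-\mu(T)$.
\end{proof}

\subsection{Two comments}

Neither of these remarks is needed for the proofs.

\begin{rem}{\em Arbitrary families.}\label{rem:families}
  Let $\mathcal{I}\subset\mathcal{P}[n]$ be a non-empty family closed under
  taking subsets, let ${\rm ex}(S)$ be the size of a largest member of
  $\mathcal{I}$ inside~$S$, and let $\eta>0$. Take $\mu$ to be counting
  measure and $f(S)={\rm ex}(S)+\eta|S|$. For $I\in\mathcal{I}$,
  inequality~\eqref{eqn:key} becomes
  $p|C(T)|+\eta|T|\le\E\,{\rm ex}(X)+\eta pn$, and so
  $$
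  |C(T)|\le p^{-1}\E\,{\rm ex}(X)+\eta n
  \qquad\mbox{and}\qquad |T|\le(1+1/\eta)pn\,.
  $$
  Containers are often used to prove extremal theorems in random sets, such
  as those of Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch}. We see
  that the implication runs in the other direction too.
\end{rem}

\begin{rem}{\em Enlarging $T$.}\label{rem:enlarge}
  When a container theorem is iterated it is convenient, as
  in~\cite{BMS,ST2}, to be able to recover the container from any set
  between $T$ and~$I$. Write $T(S)$ for the output of prune mode with
  input~$S$. If $T(I)\subset S\subset I$ then, by induction on~$v$, the runs
  with inputs $S$ and $I$ make the same decisions, so $T(S)=T(I)$. Hence the
  function $S\mapsto C(T(S))$, which is again online, has this extra
  property.
\end{rem}

\subsection{The choice of function}\label{subsec:actual}

Now let $G$, $p$ and $\zeta$ be as in Theorem~\ref{thm:sharp}, and let $\mu$
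be degree measure. Writing $x^+=\max\{x,0\}$, we run the algorithm with
$f=\alpha+h$, where
\begin{align*}
  \alpha(S)&=\max\{\mu(J): J\subset S,\ \mbox{$J$ is sparse}\}\,,\\
  h(S)&=(\mu(S)-p)^++(|S|/n-p)^+\,.
\end{align*}
Both functions are increasing. If $I$ is sparse then so is~$T$, and hence
$\alpha(T)=\mu(T)$. In this case~\eqref{eqn:key} reads
\begin{equation}\label{eqn:main}
  p\,\mu(C(T))+h(T)\,\le\,\E\alpha(X)+\E h(X)\,.
\end{equation}
The left side controls both the container and the set~$T$, and the right
side does not involve the algorithm. Since $h$ charges a set only for being
larger than $X$ is on average, $\E h(X)$ will be small.

\subsection{Comparison with earlier arguments}\label{subsec:diffs}

The proofs in~\cite{BMS,ST1,ST2,BDTT,NP} descend through hypergraphs of
uniformity $r-1,r-2,\ldots,1$, formed from the links of vertices of~$T$. At
every level the degrees of subsets have to be capped, and the edges lost
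through the caps have to be counted. That is where most of the work lies,
and it has no counterpart here. From~\cite{ST2} we keep only the framework
of a single pass with one test shared by two modes. The price is that our
test, unlike theirs, is not one we know how to evaluate efficiently.

The nearest relative of our argument is the proof by Campos and Samotij
of~\cite[Theorem~B]{CS}, which likewise obtains containers from information
about a random subset. They select vertices adaptively, by their occupancy
probabilities in a hard-core model. They then use an inequality for
decreasing families to bound the probability that a random subset of the
container is independent, and Janson's inequality to pass to a statement
about co-degrees. We need no conditioned measure and no exponential
estimate, because we follow the expected measure of the largest sparse subset
instead of the probability of independence. The same change lets us handle
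irregular degrees and sparse sets with no separate argument. Second moment
estimates have also been used in connection with containers by Balogh and
Samotij~\cite{BS} and by Nenadov~\cite{N}.

The device of averaging over a random future, used in Lemma~\ref{lem:key}, is
the method of conditional expectations of Erd\H{o}s and
Selfridge~\cite{ES}. In form the lemma is a deterministic, one-sided relative
of Cover's result~\cite{Cov} on predicting binary sequences
(see~\cite{RS} for an account).

\section{Analysis of the algorithm}\label{sec:analysis}

It remains to estimate the right side of~\eqref{eqn:main}. We use the fact
that any random variable $Y$ of finite variance satisfies
\begin{equation}\label{eqn:var}
  \E(Y-\E Y)^+=\tfrac12\,\E|Y-\E Y|\le\tfrac12\sqrt{\Var Y}\,.
\end{equation}

\subsection{The two expectations}

In both lemmas the hypotheses are those of Theorem~\ref{thm:sharp}.

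\begin{lem}\label{lem:alpha}
  We have $\E\alpha(X)\le p(1-1/r+5\zeta/2)$.
\end{lem}

\begin{proof}
  Let $Y_v$ be the number of edges $e\ni v$ with
  $e\setminus\{v\}\subset X$, so that $\E Y_v=p^{r-1}d(v)$, and let
  $Z_v=(Y_v-\E Y_v)^+$. Two edges meeting only in $v$ contribute
  independently to~$Y_v$. If two edges through $v$ share exactly $j\ge2$
  vertices, then their contributions have covariance at most $p^{2r-j-1}$,
  and there are at most $d(v)\binom{r-1}{j-1}d^{(j)}(v)$ such ordered
  pairs. Hence
  $$
  \Var Y_v\le p^{2r-2}d(v)k(v)\,,\qquad\mbox{where}\quad
  k(v)=\sum_{j=2}^r\binom{r-1}{j-1}p^{1-j}d^{(j)}(v)\,.
  $$
  Now $\sum_vd(v)=nd$ and $\sum_vk(v)=\kappa(G,p)nd\le\zeta^2nd$, so
  by~\eqref{eqn:var} and the Cauchy--Schwarz inequality
  \begin{equation}\label{eqn:Z}
    \sum_v\E Z_v\le\tfrac12\,p^{r-1}\sum_v\sqrt{d(v)k(v)}
    \le\tfrac12\,\zeta p^{r-1}nd\,.
  \end{equation}

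  Let $J\subset X$ be a sparse set with $\mu(J)=\alpha(X)$. Every edge of
  $G[X]$ either lies in $J$ or meets $X\setminus J$, and a vertex $v\in X$
  has degree $Y_v\le p^{r-1}d(v)+Z_v$ in~$G[X]$. Therefore
  $$
  e(G[X])\le\zeta p^{r-1}d\,(|X|+pn)
    +p^{r-1}nd\,\bigl(\mu(X)-\alpha(X)\bigr)+\sum_{v\in X}Z_v\,.
  $$
  The left side has mean $p^rnd/r$. The last sum has mean $p\sum_v\E Z_v$,
  because $Z_v$ is independent of the event $v\in X$. Taking expectations,
  using~\eqref{eqn:Z} and dividing by $p^{r-1}nd$, we obtain
  $p/r\le2\zeta p+p-\E\alpha(X)+\zeta p/2$, as required.
\end{proof}

\begin{lem}\label{lem:h}
  We have $\E h(X)\le\zeta p$.
\end{lem}

\begin{proof}
  Each vertex $v$ satisfies
  $$
  d(v)\le\sum_{u\ne v}d(\{u,v\})\le\sum_ud^{(2)}(u)=\delta_2(p)\,pnd
  \le\zeta^2pnd\,.
  $$
  Thus $\mu(v)\le\zeta^2p$, and averaging over $v$ gives $1/n\le\zeta^2p$.
  So $\Var\mu(X)\le p\sum_v\mu(v)^2\le\zeta^2p^2$ and
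  $\Var(|X|/n)\le p/n\le\zeta^2p^2$. Both $\mu(X)$ and $|X|/n$ have
  mean~$p$, and the lemma follows from~\eqref{eqn:var}.
\end{proof}

\subsection{The proofs of Theorems~\ref{thm:sharp}
  and~\ref{thm:cover}}\label{subsec:proofs}

In either theorem, if the bound in~(d) is at least~$1$ then we may take $C$
to be the constant function $[n]$ and $T=\emptyset$. We therefore assume
that this bound is less than~$1$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
  Let $C$ and $T$ be given by the algorithm, with $f=\alpha+h$. By
  Lemma~\ref{lem:key}, $C$ is online, $T\subset I$, and (a) holds.
  By~\eqref{eqn:main} and Lemmas~\ref{lem:alpha} and~\ref{lem:h},
  $$
  p\,\mu(C(T))+h(T)\le p(1-1/r+7\zeta/2)\le p\,.
  $$
  Since $h(T)\ge0$ we have~(d), and since $h(T)\le p$ we have (b) and~(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
  Put $p=r\tau/\zeta$. As the bound in~(d) is less than~$1$, we have
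  $\zeta<1$ and $p<1$. In particular $\tau/p=\zeta/r<\zeta<1$, and so
  $\delta_j(p)=(\tau/p)^{j-1}\delta_j(\tau)\le\zeta\delta_j(\tau)$ for
  $2\le j\le r$. For the same values of~$j$,
  $$
  \binom{r-1}{j-1}\le2^{r-2}=2^{\binom r2-1-\binom{r-1}2}
  \le2^{\binom r2-1-\binom{j-1}2}\,.
  $$
  Hence $\kappa(G,p)\le\zeta\delta(G,\tau)\le\zeta^2$, and
  Theorem~\ref{thm:sharp} applies.

  Let $J\subset I$. If $G[I]$ is
  $\lfloor\tau^{r-1}\zeta e(G)/n\rfloor$-degenerate then
  $e(G[J])\le\zeta p^{r-1}d|J|$, because $\tau\le p$ and $e(G)/n\le d$. If
  instead $e(G[I])\le2r\tau^re(G)/\zeta$ then
  $$
  e(G[J])\le(2/\zeta)(\zeta/r)^rp^rnd\le(2/\zeta)(\zeta/2)^2p^rnd
  \le\zeta p^rnd\,.
  $$
  In both cases $I$ is sparse. Finally, $2p=2r\tau/\zeta$,
  $2pn\le2r\tau n/\zeta^2$ and $1/r\ge1/r!$, so conclusions (a)--(d) of
  Theorem~\ref{thm:sharp} imply those of Theorem~\ref{thm:cover}.
\end{proof}

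\end{document}
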